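\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rmi}{\mathrm i}

\begin{document}

\title[Bounded solutions of the relativistic Boltzmann equation]{Large amplitude solutions of the soft potential relativistic Boltzmann equation in $\R^3_x$ with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness of the cut-off soft potential relativistic Boltzmann equation in $\R^3_x$ for data of arbitrary amplitude and relative entropy which are close enough to the relativistic Maxwellian in a weak topology. The data may have any power tail of finite energy. We also prove that every solution with finite relative entropy and a uniform weighted bound converges to equilibrium at the rates of the heat equation, with no smallness assumption.
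\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Strain and Zhu \cite{SZ} constructed global solutions of the soft potential relativistic Boltzmann equation in $\R^3_x$ and found their decay rate in $L^2_x$. Their perturbations have exponential momentum tails and are small in $L^r_x\cap L^2_x\cap L^\infty_x$ for some $r<6/5$. Wang \cite{Wang} later proved existence for large amplitudes, for a smaller class of kernels, when the entropy and an $L^1_xL^\infty_p$ norm are small. Here smallness is required only in a weak topology, and only for existence. We allow polynomial tails, all $r\in[1,2]$ and all integrable angular factors, and we obtain the optimal rate in $L^\infty_x$ as well.

The equation for the distribution function $F(t,x,p)\ge0$, with $x,p\in\R^3$, reads
\begin{equation}\label{RB}
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad \hat p=p/p^0,\quad p^0=\sqrt{1+|p|^2}.
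\end{equation}
We study it near the relativistic Maxwellian $J=e^{-p^0}/4\pi$. The relative entropy is
$$
\CH(F)=\iint\Psi(F,J)\,dx\,dp,\qquad \Psi(F,J)=F\ln(F/J)-F+J\ge0.
$$

\subsection{Notation}
Put $g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)}$ and $s=g^2+4$. Then
$$
Q(f_1,f_2)=Q_+-Q_-=\int[f_1(p')f_2(q')-f_1(p)f_2(q)]\,dm_p,\quad
dm_p=\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\,d\omega\,dq,
$$
where $\omega\in\mathbb S^2$ and
$$
p',q'=\frac{p+q}2\pm\frac g2\Big(\omega+\Big(\frac{p^0+q^0}{\sqrt s}-1\Big)(p+q)\frac{(p+q)\cdot\omega}{|p+q|^2}\Big).
$$
Here $\cos\theta=\omega\cdot\omega_0$, and $\omega_0$ is the value of $\omega$ for which $p'=p$. We use the standard symmetries \cite{dG,Gl}. Collisions conserve momentum and energy, $p^0dm_p$ is Lorentz invariant, and $dm_p\,dp$ is invariant under $(p,q)\leftrightarrow(p',q')$ and under $(p,p')\leftrightarrow(q,q')$. From Section \ref{sec:lin} on, $s$ denotes a time.

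In a mixed norm such as $L^1_pL^r_x$ the norm in $x$ is taken first, and $\|\cdot\|_\infty$ is the supremum in $(x,p)$. We set
$$
w_{k,\alpha}=(p^0)^ke^{\alpha p^0},\qquad \gamma_r=\frac32\Big(\frac1r-\frac12\Big),\qquad
\|h\|_{\rm weak}=\sup_\varphi\Big|\iint h\varphi\,dx\,dp\Big|,
$$
where $\varphi$ runs over the $1$-Lipschitz functions supported in some unit ball of $\R^6$. The weight $w=w_{k,\alpha}$ is \emph{admissible} if
$$
\alpha=0,\ k>4,\qquad\text{or}\qquad 0<\alpha<1,\ k>0.
$$
For $\alpha=0$ this says exactly that $1/w$ has finite energy. A \emph{mild solution} is a Borel function which satisfies \eqref{RB} in integrated form along every characteristic, with $(p^0)^kF$ bounded on bounded time intervals for some $k>4$.

\subsection{Perturbation equation and statement of the main results}
With $F=J+h$, equation \eqref{RB} becomes
\begin{equation}\label{pert}
(\partial_t+\hat p\cdot\nabla_x+\nu)h=\CN(h):=\CK h+Q(h,h),\qquad h(0)=h_0,
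\end{equation}
where
$$
\nu(p)=\int J(q)\,dm_p,\qquad \CK h=\int[J(q')h(p')+J(p')h(q')-J(p)h(q)]\,dm_p.
$$

\subsection*{Hypothesis on the collision kernel}
{\it Throughout the paper,}
\begin{equation}\label{hyp}
\frac g{\sqrt s}\,g^{-b}\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim g^{-b}\sigma_0(\theta),\quad 0\le b<4,\quad 0<\int_0^\pi\sigma_0\sin\theta\,d\theta<\infty,
\end{equation}
{\it with $\sigma_0\ge0$.} We write $\beta=b/2$, so that $\nu\approx(p^0)^{-\beta}$ by Lemma \ref{lem:cv}. The soft potentials of \cite{DE,SZ} are the case $b>0$, $\sigma_0\lesssim\sin^n\theta$ with $n>\max\{-2,b-4\}$.

\begin{theorem}\label{thmA}
Fix an admissible $w$ and $M>0$. There is an $\overline M$, and for every $H>0$ there is an $\varepsilon>0$, with the following property. If $F_0=J+h_0\ge0$ and
$$
\|wh_0\|_\infty\le M,\qquad \CH(F_0)\le H,\qquad\|h_0\|_{\rm weak}\le\varepsilon,
$$
then \eqref{RB} has a unique global mild solution. It satisfies $F\ge0$ and $\|wh(t)\|_\infty\le\overline M$ for all $t$, and it is continuous if $F_0$ is.
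\end{theorem}

The second theorem has no smallness hypothesis. Let $\chi_0=1-c_0p^0$, with $c_0$ determined by $\int\chi_0\,(\hat p\cdot p)J\,dp=0$.

\begin{theorem}\label{thmB}
Let $w=w_{k,\alpha}$ be admissible. Let $F=J+h\ge0$ be any global mild solution with $\sup_t\|wh(t)\|_\infty<\infty$ and $\CH(F_0)<\infty$. Then, with constants depending on the solution,
\begin{enumerate}
\item[(a)] $w(p)|h(t,x,p)|\lesssim(1+\nu(p)t)^{-3/4}$.
\end{enumerate}
Suppose also that $(p^0)^\lambda h_0\in L^1_pL^r_x$ for some $\lambda>1$ and $r\in[1,2]$. Then:
\begin{enumerate}
\item[(b)] $\|h(t)\|_{L^2_{x,p}}\lesssim(1+t)^{-\gamma_r}$. If $wh_0\in L^\infty_pL^2_x$, then moreover
$$w(p)\|h(t,\cdot,p)\|_{L^2_x}\lesssim(1+\nu(p)t)^{-\gamma_r}.$$
\item[(c)] If $\beta(\frac3{2r}-1)$ is less than $\lambda-1$, and also less than $k-4$ in case $\alpha=0$, then
$$w(p)|h(t,x,p)|\lesssim(1+\nu(p)t)^{-3/(2r)}.$$
\item[(d)] If $r=1$ and $\iint\chi_0h_0\,dx\,dp\ne0$, then for large $t$
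$$\|h(t)\|_{L^2_{x,p}}\gtrsim t^{-3/4},\qquad\|h(t)\|_\infty\gtrsim t^{-3/2}.$$
\end{enumerate}
\end{theorem}

Small entropy implies that $\|h_0\|_{\rm weak}$ is small, by Lemma \ref{lem:ent}. Theorem \ref{thmA} also covers data that are small in no Lebesgue space. An example is $h_0=\zeta(x)\eta(Nx_1)J$ for large $N$, where $0\le\zeta\le1$ is continuous with compact support and $\eta\ge-1$ is bounded and periodic with mean zero.

To compare with \cite[Theorem 1.1]{SZ}, write $h=\sqrt Jf$ and take $\alpha=1/2$. For bounded $F\ge0$ we have $\Psi\lesssim\min\{f^2,p^0\sqrt J|f|\}\le(p^0\sqrt J)^{2-r}|f|^r$, so $\CH(F_0)\lesssim\|f_0\|^r_{L^2_pL^r_x}$ when $r<2$. Hence the non-negative data of \cite{SZ} satisfy our hypotheses, and we recover its rates with the same loss of weight. For $r=1$, at the cost of more weight, the $L^\infty_x$ rate improves from $t^{-3/4}$ to $t^{-3/2}$.

Unlike \cite{SZ}, we use $F_0\ge0$ and do not track the dependence of the constants on the data. The lower bounds are proved for $r=1$ only. We do not know whether the uniform bound assumed in Theorem \ref{thmB} holds for all bounded data of finite entropy.

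\subsection{Historical discussion}
Small perturbations were treated by Glassey and Strauss \cite{GS1,GS2} for hard potentials, and by Strain \cite{St} and Duan and Yu \cite{DY} for soft potentials. Finer descriptions of small solutions in $\R^3_x$ are in \cite{LLW,LZ}.

Besides \cite{SZ}, the closest works are \cite{Wang,Ni}. For soft potentials, Wang \cite{Wang} takes $0<b<2$, $\sigma_0\lesssim\sin^n\theta$ with $n>-\min\{4/3,4-2b\}$, and $w=w_{k,1/2}$ with $k>14$. He assumes that $\CH(F_0)+\|f_0\|_{L^1_xL^\infty_p}$ is small, proves decay on the torus, and poses the remaining kernels as an open problem. Theorem \ref{thmA} settles the soft potential case of that problem in $\R^3_x$. Nishimura \cite{Ni} treats hard potentials in $\R^3_x$ with large amplitude, exponential tails, small entropy and $r<6/5$.

For the Newtonian equation, the use of entropy to obtain $L^\infty$ bounds is due to Guo \cite{Guo}. It was extended to large amplitudes in \cite{DHWY,DW,KLP}, and our Lemma \ref{lem:amp} is a version of the Gronwall argument in \cite{DW,KLP}. Polynomial tails were treated by Gualdani, Mischler and Mouhot \cite{GMM}, whose operator splitting we use, and for soft potentials in \cite{Cao,CG}. Rates of convergence conditional on uniform bounds go back to Desvillettes and Villani \cite{DV}, for smooth solutions in bounded domains. See also the recent Newtonian papers \cite{HJKLP,Lee}. Other borrowed ideas are credited where they occur.

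Section \ref{sec:col} estimates the collision operator. Section \ref{sec:lin} proves linear decay for polynomial tails. Section \ref{sec:inf} reduces $L^\infty$ bounds to local $L^1$ bounds, and Section \ref{sec:nl} proves the two theorems.

\section{Estimates for the collision operator}\label{sec:col}

Replacing $\sigma$ by $[\sigma(g,\theta)+\sigma(g,\pi-\theta)]\ind_{\theta\le\pi/2}$ does not change the equation, so we assume $\theta\le\pi/2$. We write $c_\theta=\cos\frac\theta2$, $s_\theta=\sin\frac\theta2$, and
$$
|y|_\nu=\int\nu|y|\,dp,\qquad \|y\|_{X^\ell_j}=\|(p^0)^{j-3/\ell}y\|_{L^\ell_p}.
$$
By H\"older's inequality, $X^\ell_j\subset X^1_{j'}$ whenever $j>j'$.

\subsection{Geometry of a collision}
Let $E=p^0+q^0$ and $Z=\frac g{2\sqrt s}(p+q)$. Then $|Z|\le E/2$ and $p'^0,q'^0=E/2\pm Z\cdot\omega$. Write $\omega=\omega_0\cos\theta+e\sin\theta$ with $e\perp\omega_0$. Then $p'^0=c_\theta^2p^0+s_\theta^2q^0+2c_\theta s_\theta Z\cdot e$, and $(Z\cdot e)^2\le E^2/4-(Z\cdot\omega_0)^2=p^0q^0$. By this and the symmetries,
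\begin{equation}\label{geo}
\begin{gathered}
|\sqrt{p'^0}-c_\theta\sqrt{p^0}|\le\sqrt{q^0},\qquad|\sqrt{q'^0}-s_\theta\sqrt{p^0}|\le\sqrt{q^0},\\
\sqrt{p^0}\le\sqrt{p'^0}+s_\theta\sqrt{q'^0}.
\end{gathered}
\end{equation}
In the center of momentum frame one sees that $g(p,p')=s_\theta g$ and $g(p,q')=c_\theta g$. The definition of $s$ gives
\begin{equation}\label{sb}
p^0/q^0\le s\le4p^0q^0.
\end{equation}

Let $B_p$ be the boost which takes $0$ to $p$. For each $(g,\theta)$ fix one collision $(0,\bar q)\to(\bar p',\bar q')$ with these parameters. In polar coordinates about $p=0$ we have $dq/q^0=\frac12g^2\sqrt s\,dg\,d\Omega$. Hence, with $dO$ the Haar probability measure on $SO(3)$,
\begin{equation}\label{rest}
\int\Phi(q,p',q')\,dm_p=\frac{4\pi^2}{p^0}\iiint g^3s\,\sigma\sin\theta\;\Phi(B_pO\bar q,B_pO\bar p',B_pO\bar q')\,dO\,dg\,d\theta.
\end{equation}

We call a positive linear operator $\CM$ \emph{tame} if for every $\epsilon>0$ there are $R,C$ with
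$$
\CM\eta(p)\le\nu(p)\Big(\epsilon\sup\eta+C\int_{q^0\le R}\eta(q)\,dq\Big)\qquad\text{for all }p\text{ and all }\eta\ge0.
$$
In particular $\CM1\lesssim\nu$. Put $\kappa(p,q)=g^{1-b}\sqrt s/(p^0q^0)$. The next inequality is a relativistic form of the regular and singular changes of variables, cf.\ \cite{ADVW}.

\begin{lemma}\label{lem:cv}
For $\psi\ge0$ and any Borel set $I$ of angles,
\begin{equation}\label{cv}
\int_{\theta\in I}[\psi(q)+\psi(q')+s_\theta^{6-b}\psi(p')]\,dm_p\lesssim\int_I\sigma_0\sin\theta\,d\theta\int\kappa(p,q)\psi(q)\,dq.
\end{equation}
Moreover $\nu\approx(p^0)^{-\beta}$. For $j>3-\beta$ the operator $\eta\mapsto\int\kappa\,(q^0)^{-j}\eta\,dq$ is tame, and the region $g\le\delta\le1$ contributes $O(\delta^{4-b})\,\nu\sup\eta$ to it.
\end{lemma}

\begin{proof}
Let $\bar\psi(g)$ be the mean of $\psi\circ B_p$ over the sphere $g(0,\cdot)=g$. Then
$$\int\kappa\psi\,dq=\frac{2\pi}{p^0}\int_0^\infty g^{3-b}(g^2+4)\bar\psi(g)\,dg.$$
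In \eqref{rest} the $O$-averages of $\psi(q')$ and $\psi(p')$ are $\bar\psi(c_\theta g)$ and $\bar\psi(s_\theta g)$. Rescaling $g$ costs at most $c_\theta^{b-6}\le8$ and $s_\theta^{b-6}$ respectively. This proves \eqref{cv}.

Take $\psi=(q^0)^{-j}$. If $g\le\delta\le1$ then $q^0\approx p^0$ by \eqref{sb}. This region contributes $O(\delta^{4-b}(p^0)^{-1-j})$, and $1+j>\beta$. If $g\ge1$ then $\kappa\approx s^{1-\beta}/(p^0q^0)$. As the direction of $q$ varies, $s$ is uniformly distributed on an interval with right endpoint comparable to $p^0q^0$. Since $1-\beta>-1$, the angular mean of $\kappa\ind_{g\ge1}$ is $O((p^0q^0)^{-\beta})$. Thus $\int\kappa\,(q^0)^{-j}dq\lesssim(p^0)^{-\beta}$, and $\nu\lesssim(p^0)^{-\beta}$. The lower bound on $\nu$ comes from the set $2\le|q|\le3$, $p\cdot q\le0$, on which $g^2\approx s\approx p^0$.

Finally, the region $q^0>R$ gains a negative power of $R$, by the same bound with a smaller $j$. On $\{q^0\le R,\ g\ge\delta\}$ we have $\kappa\le C_{R,\delta}\,\nu(p)$ by \eqref{sb}. This proves tameness.
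\end{proof}

\subsection{Bilinear estimates}
Let $(p^*,p_*)=(p',q')$ if $p'^0\ge p^0/4$, and $(p^*,p_*)=(q',p')$ otherwise.

\begin{lemma}\label{lem:M}
Let $w=w_{k,\alpha}$ and $w'=w_{k',\alpha}$. Assume either $\alpha=0$ and $k,k'>3-\beta$, or $\alpha,k>0$ and $k'\in\R$. Then
$$
\CM\eta(p)=\int\Big[\frac{w'(p)}{w'(p^*)}\frac{\eta(p_*)}{w(p_*)}+\frac{\eta(q)}{w(q)}\Big]dm_p
$$
is tame. Moreover
\begin{equation}\label{bil}
\begin{gathered}
w'|Q(y,y)|\le\|w'y\|_\infty\,\CM(w|y|),\\
w|Q_\pm(y_1,y_2)|\lesssim\nu\|wy_1\|_\infty\|wy_2\|_\infty.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $p_*=p'$ then $p^0\le4s_\theta^2q'^0$ by \eqref{geo}. So for $\alpha=0$ the ratio $w'(p)/w'(p^*)$ is $O(1)$ when $p_*=q'$, and is $O(s_\theta^{6-b})$ when $p_*=p'$. Lemma \ref{lem:cv} applies.

Let $\alpha>0$. Since $p^0/4\le p^{*0}\le2p^0q^0$ and energy is conserved, the first integrand is at most $Ce^{-\alpha q^0/2}(p_*^0)^{-k}\eta(p_*)$. The regions $p_*^0>A$ and $\theta<1/A$ contribute $o(1)\,\nu\sup\eta$ as $A\to\infty$. By \eqref{cv} the rest is at most $C_A\int_{q^0\le A}\kappa\eta\,dq$, which is tame. Both bounds in \eqref{bil} now follow from the definition of $\CM$, the second with $w'=w$.
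\end{proof}

\begin{lemma}\label{lem:Q}
Let $n>3-\beta$ and $j'>j>4$. Then
\begin{align}
\|Q(y_1,y_2)\|_{L^1_p}+\|Q(y_2,y_1)\|_{L^1_p}&\lesssim\|y_1\|_{X^\infty_n}|y_2|_\nu,\label{Q0}\\
\|Q(h,h)\|_{X^2_{j+\beta}L^2_x}&\lesssim\|h\|_{X^\infty_nL^\infty_x}\|h\|_{X^2_jL^2_x},\label{Q2}\\
\|Q(h,h)\|_{X^1_{j+\beta}L^1_x}&\lesssim\|h\|_{X^2_nL^2_x}\|h\|_{X^2_{j'}L^2_x}.\label{Q1}
\end{align}
\end{lemma}

\begin{proof}
The symmetries and Lemma \ref{lem:cv} give \eqref{Q0}. Put $u=\|h\|_{L^2_x}$.

For \eqref{Q2}, assume $|h|\le(p^0)^{-n}$. Then $\|Q_-\|_{L^2_x}\lesssim\nu u$. With $W=(p^0)^{2j-3+\beta}$,
$$
\|Q_+\|_{L^2_x}^2\le\int\frac{(p_*^0)^{-n}}{W(p^*)}\,dm_p\int(p_*^0)^{-n}(Wu^2)(p^*)\,dm_p.
$$
The first factor is $O(\nu/W)$ by Lemma \ref{lem:M}. Bound the second by the sum over both orderings of $(p',q')$. By the symmetries its integral in $p$ is $O(\int\nu Wu^2dp)$. This is \eqref{Q2}.

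For \eqref{Q1} let $m=j+\beta-3$. Since $p'^0\le p^0+q^0$, the left side is at most $C\iint\kappa\,(p^0)^mu(p)u(q)\,dp\,dq$. The Schur test with the function $(p^0)^{3-\beta-2n}$ gives $\iint\kappa\,u_1(p)u_2(q)\lesssim\|u_1\|_{X^2_n}\|u_2\|_{X^2_n}$. We may decrease $n$ so that $n+m\le j'$, and \eqref{Q1} follows.
\end{proof}

The following is a pointwise version of the compactness of the gain term \cite{Li,An}.

\begin{lemma}\label{lem:wk}
Given $k>4$ and $A,\epsilon>0$, there are finitely many $\varphi_l\in C_c^\infty(\R^3)$ such that $|y|\le A(p^0)^{-k}$ implies
$$
\sup_p\,(p^0)^4|\CN(y)(p)|\le\epsilon+\Sigma(y),\qquad\Sigma(y):=\sum_l\Big|\int y\varphi_l\,dp\Big|.
$$
\end{lemma}

\begin{proof}
Suppose not. Using large multiples of a sequence of test functions dense in $L^1$, we find $y_n\rightharpoonup0$ weakly-$*$ and $p_n$ with $(p_n^0)^4|\CN(y_n)(p_n)|\ge\epsilon$. By \eqref{bil} the $p_n$ are bounded, so $y_n\circ B_{p_n}\rightharpoonup0$ too. The loss terms tend to zero by Lemma \ref{lem:cv}. In view of \eqref{rest}, it remains to show that $\int f_n(p')\tilde f_n(q')\,dm_0\to0$ when $f_n,\tilde f_n$ are bounded in $X^\infty_k$ and one of them is weakly null. By dominated convergence we may restrict to bounded $g$, where $m_0$ is finite.

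Write $\bar p'=r_1e_1$ and $\bar q'=r_2e_2$ with unit vectors $e_1,e_2$. The identity $g(\bar p',\bar q')^2=g(0,\bar p')^2+g(0,\bar q')^2$ says that $\bar p'\cdot\bar q'=(\bar p'^0-1)(\bar q'^0-1)$. Hence $0<e_1\cdot e_2<1$. Let $P_l$ be the Legendre polynomials and $Y_l$ the projections onto spherical harmonics of degree $l$. With normalized measure on $\mathbb S^2$, the Funk--Hecke formula gives
$$
\int f(r_1Oe_1)\tilde f(r_2Oe_2)\,dO=\sum_{l\ge0}P_l(e_1\cdot e_2)\,\langle Y_lf(r_1\cdot),Y_l\tilde f(r_2\cdot)\rangle.
$$
Since $|P_l|\le1$ and $P_l\to0$ on $(-1,1)$, the terms with $l>l_0$ have a uniformly small integral in $(g,\theta)$ when $l_0$ is large. The map $(g,\theta)\mapsto(r_1,r_2)$ is a diffeomorphism onto its image. So the terms with $l\le l_0$ integrate to $\iint K(p,q)f(p)\tilde f(q)\,dp\,dq$ with $K\in L^1(\R^6)$. Approximating $K$ by sums of tensor products shows that this tends to zero along our sequences.
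\end{proof}

\subsection{Splitting of the linearized operator}
Let $\Theta$ be the indicator function of $\{p^0+q^0\le R,\ g\ge1/R,\ \theta\ge1/R\}$. It is invariant under both exchanges of variables. Let $\CA$ be $\CK$ with $dm_p$ replaced by $\Theta\,dm_p$. By \eqref{cv}, $\CA$ has a bounded kernel supported in $\{p^0,q^0\le R\}$. Thus
\begin{equation}\label{split}
|\CA y|\le C_R\ind_{p^0\le R}|y|_\nu,\qquad|(\CK-\CA)y|\le\nu\,\CT|y|,
\end{equation}
where
$$
\CT u=\frac1\nu\int(1-\Theta)[J(q')u(p')+J(p')u(q')+J(p)u(q)]\,dm_p.
$$
For $j>3-\beta$, $\CT$ is bounded on $X^\infty_j$ by \eqref{bil}. For $p$ in a compact set, $B_p$ changes energies by bounded factors. So \eqref{rest} and dominated convergence give
\begin{equation}\label{loc}
\CT\big((p^0)^{-j}\big)\to0\quad\text{locally uniformly as }R\to\infty.
\end{equation}

\begin{proposition}\label{prop:T}
\textup{(i)} If $0<\alpha<1$ and $k\in\R$, the norm of $\CT$ on $L^\infty(w_{k,\alpha})$ tends to zero as $R\to\infty$.

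\textup{(ii)} If $j>4-\beta$ and $\ell\in\{1,2,\infty\}$, the spectral radius of $\CT$ on $X^\ell_j$ is less than one for all large $R$.
\end{proposition}

\begin{proof}
(i) With $w=w_{k,\alpha}$, conservation of energy gives
$$w\nu\,\CT(1/w)\lesssim\int(1-\Theta)e^{-cq^0-c\min\{p^0,p'^0,q'^0\}}dm_p.$$
By Lemma \ref{lem:cv}, the regions $q^0>A$, $g<1/A$ and $\theta<1/A$ contribute $o(1)\nu$ as $A\to\infty$. Elsewhere, for $R>A$, $\Theta=0$ forces $p^0\ge R-A$. Then the minimum tends to infinity with $R$, by \eqref{geo}.

(ii) \emph{The case $\ell=1$.} This is a Povzner argument, as in \cite{GMM}. Fix $1<n_1\le n_2$. Let $\psi>0$ be any function of the energy with $\psi(zE)\le\max\{z^{n_1},z^{n_2}\}\psi(E)$. For $u\ge0$ the symmetries give
$$
\int\psi\nu\,\CT u\,dp=\int u(p)\int(1-\Theta)J(q)[\psi(p'^0)+\psi(q'^0)+\psi(q^0)]\,dm_p\,dp.
$$
By \eqref{geo} the bracket is at most $\psi(p^0)\big(c_\theta^{2n_1}+s_\theta^{2n_1}+C(q^0)^{n_2}(p^0)^{-1/2}\big)$. The proof of the lower bound on $\nu$ also gives $\int J(q)(1-c_\theta^{2n_1}-s_\theta^{2n_1})\,dm_p\gtrsim\nu$. So for $p^0$ larger than some $R_0$, the inner integral is at most $\vartheta\nu\psi(p^0)$ with $\vartheta<1$. For $p^0\le R_0$ the same holds once $R$ is large, as in \eqref{loc}. Thus
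\begin{equation}\label{pov}
\int\psi\nu\,\CT u\,dp\le\vartheta\int\psi\nu u\,dp,
\end{equation}
where $\vartheta$ and the threshold for $R$ depend on $\psi$ only through $n_1,n_2$. The choice $\psi=E^n$ with $n=j-3+\beta>1$ settles $\ell=1$.

\emph{The case $\ell=\infty$.} Choose $1<n_1<n<n_2$ and put
$$
\psi_\Lambda=\min\{(E/\Lambda)^{n_1},(E/\Lambda)^{n_2}\},\qquad\|u\|_*=\sup_{\Lambda\ge1}\Lambda^n\int\psi_\Lambda\nu u\,dp.
$$
For $u_0=(p^0)^{-j}$ we have $\|u_0\|_*<\infty$, so $\|\CT^mu_0\|_*\lesssim\vartheta^m$ by \eqref{pov}. We claim that for large $R$ and radial $u\ge0$,
\begin{equation}\label{sm}
\|\CT u\|_{X^\infty_j}\le\tfrac12\|u\|_{X^\infty_j}+C\|u\|_*.
\end{equation}
Since $\CT$ is positive and preserves radial functions, \eqref{sm} shows that $\|\CT^m\|=\|\CT^mu_0\|_{X^\infty_j}$ decays geometrically.

To prove \eqref{sm}, let $\|u\|_{X^\infty_j}=1$. The bracket in the definition of $\CT u$ equals $J(p_*)u(p^*)+J(p^*)u(p_*)+J(p)u(q)$. By Lemma \ref{lem:M} the last two terms contribute $O((p^0)^{-j-1})$ to $\CT u$. By the proof of that lemma and \eqref{cv}, we can fix $A$ so that the regions $p_*^0>A$ and $\sigma_0(\theta)>A$ of the first term contribute at most $\frac14(p^0)^{-j}$.

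On the remaining region let $p^0\ge R_1$, with $R_1$ large depending on $A$. Then \eqref{sb}, applied to $(p^*,p_*)$, gives $g^2\approx s\approx E$. Since $|p+q|^2=E^2-s$, also $|Z|\approx E$. Under $d\omega$, each of $p'^0,q'^0$ is uniformly distributed on an interval of length $2|Z|$. Moreover $dq=\pi q^0|p|^{-1}dE\,ds$ after integrating out the azimuth. Viewing $u$ as a function of the energy, this part of $\nu\CT u$ is therefore at most
$$
\frac C{(p^0)^2}\int_{p^0}^\infty E^{1-\beta}\int_{E-A}^Eu(z)\,dz\,dE\lesssim\frac1{(p^0)^2}\int_{p^0/2}^\infty z^{1-\beta}u(z)\,dz\lesssim\frac{\|u\|_*}{(p^0)^{3+n}}.
$$
As $3+n=j+\beta$, this gives \eqref{sm} on $p^0\ge R_1$. On $p^0\le R_1$ we use \eqref{loc}.

\emph{The case $\ell=2$.} By Cauchy--Schwarz, $(\CT^mu)^2\le\CT^mu_0\cdot\CT^m(u^2/u_0)$. Hence the square of the norm of $\CT^m$ on $X^2_j$ is at most the product of its norms on $X^\infty_j$ and $X^1_j$.
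\end{proof}

Let $\vartheta<1$ exceed the spectral radius on one of these spaces. In the equivalent monotone norm $\sum_m\vartheta^{-m}\|\CT^m|u|\|$, the operator $\CT$ has norm at most $\vartheta$. For the space $L^\infty(w')$ we use instead the function
\begin{equation}\label{phi}
\phi=\sum_{m\ge0}\vartheta^{-m}\CT^m(1/w'),\qquad\text{for which}\quad\phi\approx1/w',\quad\CT\phi\le\vartheta\phi.
\end{equation}

\section{Linear decay theory with polynomial weights}\label{sec:lin}

Put $\CL=\CK-\nu$. Let $U(t)$ be the solution operator of $(\partial_t+\hat p\cdot\nabla_x)y=\CL y$. Let $S(t)$ and $G(t)$ be the solution operators with $\CL-\CA$ and $-\nu$ in place of $\CL$. These are bounded perturbations of free transport, given by their Duhamel series. Let $\Pi$ be the projection onto $J\cdot{\rm span}\{1,p_1,p_2,p_3,p^0\}$ which preserves these five moments. Then $\Pi\CL=\CL\Pi=0$ and $\Pi Q(h,h)=0$. We measure decay in the norms
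$$
\|y\|_{(2)}=\int\nu\|y\|_{L^2_x}\,dp,\qquad\|y\|_{(\infty)}=\sup_{x_0}\int_{|x-x_0|\le1}|y|_\nu\,dx\lesssim\|y\|_{(2)}.
$$

\begin{theorem}\label{thm:lin}
Let $1\le r\le2$, $\ell\in\{2,\infty\}$ and $\gamma=\frac32(\frac1r-\frac1\ell)$. Suppose that $\|y_0\|_{X^1_j(L^r_x\cap L^2_x)}\le1$.

\textup{(i)} If $j>4+\beta(\gamma-1)_+$, then $\|U(t)y_0\|_{(\ell)}\lesssim(1+t)^{-\gamma}$. If also $\Pi y_0=0$, this norm is $o(t^{-\gamma})$.

\textup{(ii)} If $j>4+\beta$ and $\Pi y_0=0$, then $\|U(t)y_0\|_{(\ell)}\lesssim(1+t)^{-\gamma-1/2}$.
\end{theorem}

The extra half power in (ii) is classical for Maxwellian tails \cite{UY}. For a function $a\ge0$ on a time interval starting at $0$, write $[a]_\gamma=\sup_t(1+t)^\gamma a(t)$. If $a$ is locally bounded, $0<\delta<1$ and $\vartheta\delta^{-\gamma}<1$, then
\begin{equation}\label{iter}
a(t)\le\vartheta\sup_{[\delta t,t]}a+B(1+t)^{-\gamma}\ \text{ for all }t\quad\Longrightarrow\quad[a]_\gamma\le\frac B{1-\vartheta\delta^{-\gamma}}.
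\end{equation}
Indeed $1+\delta t\ge\delta(1+t)$, and one takes suprema over bounded intervals.

\begin{lemma}\label{lem:S}
Let $\ell\in\{1,2\}$, $j>4-\beta$ and $m\ge0$. For large $R$,
$$\|S(t)y\|_{X^\ell_jL^2_x}\lesssim(1+t)^{-m}\|y\|_{X^\ell_{j+\beta m}L^2_x}.$$
The same holds uniformly for each Fourier mode, with the modulus in place of the $L^2_x$ norm.
\end{lemma}

\begin{proof}
Put $u(t,p)=\sup_{s\ge t}\|S(s)y(\cdot,p)\|_{L^2_x}$. The Duhamel series around $G$ gives $u(0)\le\sum_n\CT^n\|y\|_{L^2_x}$, which is controlled in $X^\ell_{j+\beta m}$ by Proposition \ref{prop:T}. Duhamel's formula on $[\delta s,s]$ gives $u(t)\le e^{-(1-\delta)\nu t}u(0)+\CT u(\delta t)$. Since $e^{-c\nu t}\lesssim\nu^{-m}(1+t)^{-m}$, we may apply \eqref{iter} in the equivalent norm of $X^\ell_j$, with $\delta$ close to $1$. The proof for a Fourier mode is identical.
\end{proof}

Let $U_\xi(t)=e^{t(\CL-\rmi V)}$, where $V=\hat p\cdot\xi$. Put $\varrho=|\xi|^2/(1+|\xi|^2)$ and $\|y\|_J=\|J^{-1/2}y\|_{L^2_p}$. The next proof uses a time-frequency Lyapunov functional as in \cite{Ka,SZ}. We build it from a finite rank version of the mixed term of \cite{MN}, and conclude by Caflisch's momentum splitting \cite{Caf}.

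\begin{lemma}\label{lem:U}
Let $|y(p)|\le e^{-3p^0/4}$. For every $N$, uniformly in $\xi$,
\begin{gather}
\|U_\xi(t)y\|_J\lesssim(1+\varrho t)^{-N},\label{U1}\\
\|U_\xi(t)y\|_J\lesssim(1+t)^{-N}+|\xi|(1+\varrho t)^{-N}\quad\text{if }\Pi y=0,\label{U2}\\
\Big|\int\chi_0\,(U_\xi(t)y-y)\,dp\Big|\lesssim|\xi|\sqrt t.\label{U3}
\end{gather}
\end{lemma}

\begin{proof}
Unmarked norms in this proof are in $L^2_p$. Let $L=-J^{-1/2}\CL J^{1/2}$, $P=J^{-1/2}\Pi J^{1/2}$ and $f^\perp=f-Pf$. The operator $L$ is self-adjoint, and with $z=f/\sqrt J$,
$$\langle Lf,f\rangle=\frac14\iint J(p)J(q)\,|z(p')+z(q')-z(p)-z(q)|^2dm_p\,dp.$$
We claim that $\langle Lf,f\rangle\approx\|\nu^{1/2}f^\perp\|^2$. The upper bound is clear. For kernels \eqref{hyp} with $b>0$ and $\sigma_0$ bounded, the lower bound is proved in \cite{St}; see \cite[Lemma 2.5]{SZ}. The form is monotone in $\sigma$, so replacing $\sigma_0$ by $\min\{\sigma_0,1\}$ covers all $b>0$. For $b=0$ the null space is the same, since it depends only on the set $\{\sigma_0>0\}$. Moreover $\nu-L$ is compact: its $\CA$ part is Hilbert--Schmidt, and the rest is small by the Schur test and Proposition \ref{prop:T}(i) with the weight $J^{-1/2}$. Since $\nu\approx1$ in this case, Weyl's theorem gives the claim.

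Let $f=J^{-1/2}U_\xi(t)y$. Then $\frac d{dt}\|f\|^2\le-c\|\nu^{1/2}f^\perp\|^2$. By parity and the choice of $c_0$, we have $P(V\chi_0\sqrt J)=0$. Hence $|\frac d{dt}\langle f,\chi_0\sqrt J\rangle|\lesssim|\xi|\|\nu^{1/2}f^\perp\|$, which gives \eqref{U3}. Since $\|f\|\lesssim1$, Duhamel's formula, \eqref{split} and Proposition \ref{prop:T}(i) give
\begin{equation}\label{ptw}
|U_\xi(t)y|\lesssim e^{-3p^0/4}.
\end{equation}

By rotation we may take $V=|\xi|\hat p_1$. Let $P_1$ be the orthogonal projection onto the finite dimensional space $\ker L+\hat p_1\ker L$, and let $\mathsf D=P_1\partial_{p_1}P_1$. This operator is skew-adjoint. For $e\in\ker L$,
$$\langle[\mathsf D,\hat p_1]e,e\rangle=\langle(\partial_{p_1}\hat p_1)e,e\rangle\ge c\|e\|^2,$$
because $\partial_{p_1}\hat p_1>0$. The range of $P_1$ consists of exponentially decaying functions, so
\begin{align*}
\tfrac d{dt}\langle\rmi\mathsf Df,f\rangle&=|\xi|\langle[\mathsf D,\hat p_1]f,f\rangle-2\,{\rm Re}\langle Lf,\rmi\mathsf Df\rangle\\
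&\ge|\xi|\big(c\|Pf\|^2-C\|\nu^{1/2}f^\perp\|^2\big)-C\|\nu^{1/2}f^\perp\|\|\nu^{1/2}f\|.
\end{align*}
For small $\delta>0$ it follows that $\CE=\|f\|^2-\delta\frac{|\xi|}{1+|\xi|^2}\langle\rmi\mathsf Df,f\rangle$ satisfies $\CE\approx\|f\|^2$ and $\CE'\le-c\varrho\|\nu^{1/2}f\|^2$. By \eqref{ptw}, $\CE\lesssim\Lambda^\beta\|\nu^{1/2}f\|^2+e^{-\Lambda/4}$ for every $\Lambda\ge1$. Hence $\CE(t)\lesssim\exp(-c\varrho t\Lambda^{-\beta})+e^{-\Lambda/4}$. The choice $\Lambda=(1+\varrho t)^{1/3}$ proves \eqref{U1}.

If $\xi=0$ and $\Pi y=0$ then $f=f^\perp$, and the same splitting gives $\|U_0(t)y\|_J\lesssim(1+t)^{-N}$. Now
$$U_\xi(t)y=U_0(t)y-\rmi\int_0^tU_\xi(t-s)VU_0(s)y\,ds.$$
For every $N$ the integrand is $O(|\xi|(1+s)^{-N})$, since $U_\xi$ is a contraction. It is also $O(|\xi|(1+\varrho(t-s))^{-N})$, by \eqref{ptw} and \eqref{U1}. The geometric mean of these bounds gives \eqref{U2}.
\end{proof}

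\begin{proof}[Proof of Theorem \ref{thm:lin}]
Choose $m$ with $j-\beta m>4-\beta$, taking $m>\max\{1,\gamma\}$ in (i) and $m>2$ in (ii). Let $y(s)=S(s)y_0$ and $Y(\xi)=\|\hat y_0(\xi)\|_{X^1_j}$. By the Minkowski and Hausdorff--Young inequalities, $Y$ is bounded in $L^2\cap L^{r'}$. Lemma \ref{lem:S} gives $\|y(t)\|_{(2)}\lesssim(1+t)^{-m}$. Since $j-\beta(m-1)>4$, it also gives
$$
|\hat y(s)|_\nu\lesssim(1+s)^{-m}Y,\qquad\int p^0|\hat y(s)|\,dp\lesssim(1+s)^{1-m}Y.
$$
It remains to bound $z=U(t)y_0-y(t)$, for which $\hat z=\int_0^tU_\xi(t-s)\CA\hat y(s)\,ds$. By \eqref{U1} and Plancherel's theorem, the frequencies $|\xi|>1$ contribute $O((1+t)^{-m})$ to $\|z\|_{(2)}$.

The low frequency part $z_{\rm lo}$ satisfies $\|z_{\rm lo}\|_{(\ell)}\lesssim\big\|\,\|\hat z\|_J\big\|_{L^{\ell'}(|\xi|\le1)}$. For $n=0,1$ and large $N$, H\"older's inequality gives
$$\big\||\xi|^n(1+\varrho t)^{-N}Y\big\|_{L^{\ell'}(|\xi|\le1)}\lesssim(1+t)^{-\gamma-n/2}.$$
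So $\|z_{\rm lo}\|_{(\ell)}\lesssim\int_0^t(1+t-s)^{-\gamma}(1+s)^{-m}ds\lesssim(1+t)^{-\gamma}$. This is the first claim of (i).

Now let $\Pi y_0=0$ and $0\le\tau\le t/2$. We have
$$\partial_s\big(U_\xi(t-s)\Pi\hat y(s)\big)=U_\xi(t-s)\big(\rmi[V,\Pi]-\Pi\CA\big)\hat y(s).$$
Integrating over $[0,\tau]$, we obtain
\begin{multline*}
\hat z=-U_\xi(t-\tau)\Pi\hat y(\tau)+\int_0^\tau U_\xi(t-s)\big((I-\Pi)\CA+\rmi[V,\Pi]\big)\hat y(s)\,ds\\
+\int_\tau^tU_\xi(t-s)\CA\hat y(s)\,ds.
\end{multline*}
In the middle term, \eqref{U2} applies to $(I-\Pi)\CA\hat y$, and $[V,\Pi]$ carries a factor $|\xi|$. Hence
$$
\|z_{\rm lo}\|_{(\ell)}\lesssim\frac{(1+\tau)^{1-m}}{(1+t)^\gamma}+\frac{\int_0^\tau(1+s)^{1-m}ds}{(1+t)^{\gamma+1/2}}+\int_\tau^t\frac{ds}{(1+t-s)^\gamma(1+s)^m}.
$$
For fixed $\tau$ this gives $\limsup_{t\to\infty}t^\gamma\|z_{\rm lo}\|_{(\ell)}\lesssim(1+\tau)^{1-m}$, and $\tau\to\infty$ completes (i). For (ii) take $\tau=t/2$. Since $\gamma\le3/2$, the last integral is $O((1+t)^{3/2-\gamma-m})$, and $m>2$.
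\end{proof}

\section{Nonlinear estimates in $L^\infty_pL^\infty_x$}\label{sec:inf}

In this section $w=w_{k,\alpha}$ is admissible, and $F=J+h\ge0$ is a mild solution on $[0,T]$ with $\|wh(t)\|_\infty\le A$. Unless stated otherwise, constants may depend on $A$ but not on $T$ or on the solution. Call $\gamma\ge0$ \emph{allowed} if $\alpha>0$ or $k-\beta\gamma>4-\beta$. Every $\gamma\le1$ is allowed. Put $w'=w_{k-\beta\gamma,\alpha}$, and
\begin{gather*}
a_\gamma(t)=\|w'h(t)\|_\infty,\qquad\mu(t)=\|h(t)\|_{(\infty)},\\
h^1(t)=h(t)-G(t)h_0,\qquad d(t)=\sup_x|h^1(t,x)|_\nu.
\end{gather*}
Since $wh$ is bounded, a bound on $[a_\gamma]_\gamma$ is equivalent to $w|h|\lesssim(1+\nu t)^{-\gamma}$.

\begin{theorem}\label{thm:inf}
For every allowed $\gamma$ we have $[a_\gamma]_\gamma\lesssim1+[\mu]_\gamma$.
\end{theorem}

Take $\phi$ from \eqref{phi} and let $a=\|h/\phi\|_\infty\approx a_\gamma$. By \eqref{bil} and \eqref{split},
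\begin{equation}\label{N1}
|\CN(h)|\le\phi\,\big\{\nu\,(\vartheta a+C_0|h|_\nu)+C_0\,a\,\CM(w|h|)\big\},
\end{equation}
with $\vartheta<1$ and $C_0$ independent of $A$. Using instead \eqref{loc} and the tameness of $\CM$, we get for any $R_1,\epsilon>0$
\begin{equation}\label{N2}
|\CN(h)|\le\epsilon a_\gamma+C_{R_1,\epsilon}|h|_\nu\qquad\text{on }p^0\le R_1.
\end{equation}
The map $p\mapsto\hat p$ has Jacobian $(p^0)^{-5}$, so for $f\ge0$
\begin{equation}\label{disp}
\int_{p^0\le R_1}f(x\pm\hat p\tau)\,dp\le R_1^5\,\tau^{-3}\int_{|x'-x|\le\tau}f(x')\,dx'.
\end{equation}
The next lemma is our form of Vidav's iteration \cite{Vi,Guo}.

\begin{lemma}\label{lem:av}
For $\epsilon>0$ and $0\le t_0\le t\le T$,
$$\sup_x|h(t)-G(t-t_0)h(t_0)|_\nu\le\epsilon\sup_{[t_0,t]}a_\gamma+C_\epsilon\sup_{[t_0,t]}\mu.$$
\end{lemma}

\begin{proof}
The difference equals $\int_{t_0}^te^{-\nu(t-s)}\CN(h)(s,x-\hat p(t-s),p)\,ds$. We have $|\CN(h)|\lesssim\nu a_\gamma/w'$, and $\nu/w'$ is integrable. So the regions $p^0>R_1$ and $t-s<1/R_1$ contribute at most $\frac\epsilon2\sup a_\gamma$ for large $R_1$. On the rest, $\nu$ is bounded below. There we apply \eqref{N2} with a smaller $\epsilon$, and then \eqref{disp} with $f=|h(s)|_\nu$.
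\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $\rho(t)=\sup_x|h|_\nu$. By \eqref{N1}, tameness and $a\lesssim A$, we have $|\CN(h)|\le\nu\phi(\vartheta_1a+C\rho)$ with $\vartheta_1<1$. Also $e^{-c\nu t}|h|/\phi\lesssim e^{-c\nu t}\nu^\gamma\lesssim(1+t)^{-\gamma}$. Duhamel's formula on $[\delta t,t]$ and \eqref{iter} therefore give $[a]_\gamma\lesssim1+[\rho]_\gamma$.

Given $\epsilon$, choose $\tau$ with $\int\nu e^{-\nu\tau}/w'\,dp\le\epsilon$. For $t\ge2\tau$ apply Lemma \ref{lem:av} with $t_0=t-\tau$, and for $t\le2\tau$ use $\rho\lesssim1$. This gives $[\rho]_\gamma\le C\epsilon[a]_\gamma+C_\epsilon(1+[\mu]_\gamma)$. Now take $\epsilon$ small.
\end{proof}

The amplitude itself is controlled by $d$.

\begin{lemma}\label{lem:amp}
For each $M$ there are $M_1=M_1(M)\ge M$ and $\delta_1>0$ with the following property. If $\|wh_0\|_\infty\le M$, and if $\|wh\|_\infty\le2M_1$ and $d\le\delta_1$ on $[0,T]$, then $\|wh\|_\infty\le M_1$ on $[0,T]$.
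\end{lemma}

\begin{proof}
Use \eqref{N1} with $\gamma=0$ and $w|h|\le Me^{-\nu t}+w|h^1|$. By tameness, the function $\zeta(t)=C_0\sup_p\nu^{-1}\CM(Me^{-\nu t})$ is bounded and tends to zero. Whatever $M_1$ is, tameness also lets us choose $\delta_1\le1$ so that $C_0\CM(w|h^1|)\le\frac{1-\vartheta}4\nu$. Since $|h|_\nu\le CM+1$,
$$|\CN(h)|\le\nu\phi\big\{\big(\vartheta+\tfrac{1-\vartheta}4+\zeta(t)\big)a+C_1\big\},$$
where $\zeta$ and $C_1$ depend on $M$ but not on $M_1$. Choose $T_0$ so that $\zeta\le\frac{1-\vartheta}4$ after $T_0$. As $\nu$ is bounded, Gronwall's inequality gives $a\le C_2(M)$ up to time $T_0$. Duhamel's formula from $T_0$ then gives $\sup a\le C_2+\frac{1+\vartheta}2\sup a+C_1$. The resulting bound depends only on $M$, and it defines $M_1$.
\end{proof}

The remaining lemmas use the finite speed of propagation. Suppose that $(p^0)^4y$ is bounded and that $|(\partial_t+\hat p\cdot\nabla_x)y|_\nu\le C|y|_\nu+f(t,x)$. Gronwall's inequality for $\int_{|x-x_0|\le1+t-s}|y(s)|_\nu\,dx$ gives, for $t\le\tau$,
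\begin{equation}\label{cone}
\|y(t)\|_{(\infty)}\le C_\tau\Big(\|y(0)\|_{(\infty)}+\sup_{x_0}\int_0^t\int_{|x-x_0|\le1}f\,dx\,ds\Big).
\end{equation}
By \eqref{Q0}, this applies with $f=0$ to $h$ and to solutions of the linearized equation.

\begin{lemma}\label{lem:ws}
Given $A,T_1,\delta>0$, there is an $\varepsilon>0$ such that $T\le T_1$ and $\|h_0\|_{\rm weak}\le\varepsilon$ imply $d\le\delta$ on $[0,T]$.
\end{lemma}

\begin{proof}
Call a function of $(t,x)$ \emph{negligible} if its $L^1$ norm on $[0,T]\times\{|x-x_0|\le1\}$ tends to zero with $\|h_0\|_{\rm weak}$, uniformly in $x_0$, $T$ and the solution. We use the averaging lemma \cite{GLPS} in the variable $\hat p$: if $y_n$ and $(\partial_t+\hat p\cdot\nabla_x)y_n$ are bounded and $\varphi\in C_c^\infty$, then $\int y_n\varphi\,dp$ is relatively compact in $L^2_{\rm loc}(dt\,dx)$. Along any sequence of data with $\|h_0\|_{\rm weak}\to0$, arbitrary translates of $G(t)h_0$ tend to zero weakly-$*$. So $\Sigma(G(t)h_0)$ is negligible for each $\Sigma$ from Lemma \ref{lem:wk}.

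By that lemma and \eqref{Q0}, $|\CN(h)|_\nu\lesssim|h^1|_\nu+\epsilon+\Sigma(G(t)h_0)$. Apply \eqref{cone} to $h^1$. As $\epsilon$ is arbitrary, $|h^1|_\nu$ is negligible, and hence so is $\Sigma(h)$. Using Lemma \ref{lem:wk} again,
$$
|h^1(t,x)|_\nu\lesssim\int_0^t\int(p^0)^{-4}\big[\epsilon+\Sigma(h)(s,x-\hat p(t-s))\big]\,dp\,ds.
$$
Fix $\epsilon$ small. Since $\Sigma(h)$ is bounded, the regions $p^0>R_1$ and $t-s<1/R_1$ contribute little for large $R_1$. The rest of the $\Sigma(h)$ term tends to zero by \eqref{disp}.
\end{proof}

\begin{lemma}\label{lem:ent}
Let $D(F)=\iint\big(\sqrt{F(p')F(q')}-\sqrt{F(p)F(q)}\big)^2dm_p\,dp$. Then
$$\CH(F(t))+\int_0^t\int D(F)\,dx\,ds\le\CH(F_0),\qquad\|Q(F,F)\|_{L^1_p}^2\lesssim D(F).$$
Moreover $\iint(p^0)^{k+1}h^2\,dx\,dp\lesssim\CH(F)$.
\end{lemma}

\begin{proof}
Let $0<\delta<1/2$. By convexity and homogeneity, $\Psi_\delta=\Psi(F+\delta J,J+\delta J)$ is at most $\Psi(F,J)$. Its derivative in $F$ is $l_\delta=\ln\frac{F+\delta J}{(1+\delta)J}=O(p^0+|\ln\delta|)$. By \eqref{bil}, $Q(F,F)$ differs from $Q(F+\delta J,F+\delta J)$ by $O(\delta/w)$. The usual symmetrization converges absolutely and gives
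$$\int Q(F,F)\,l_\delta\,dp\le-D(F+\delta J)+C\delta|\ln\delta|.$$
Integrate $(\partial_t+\hat p\cdot\nabla_x)\Psi_\delta=Q(F,F)l_\delta$ over the cone $|x|\le\Lambda-s$. Characteristics can only leave this cone, and $\Psi_\delta\ge0$, so the lateral term may be dropped. Letting $\delta\to0$ by Fatou's lemma, and then $\Lambda\to\infty$, proves the first claim. The second is the Cauchy--Schwarz inequality.

If $F\le e^2\sqrt J$, then $\Psi\ge h^2/(2\max\{F,J\})\gtrsim(p^0)^{k+1}h^2$. Otherwise $0\le h\le F$ and $\ln(F/J)\ge2+p^0/2$. Then $\Psi\ge p^0F/2\gtrsim(p^0)^{k+1}h^2$.
\end{proof}

\section{Nonlinear decay theory and global existence}\label{sec:nl}

We keep the setting of Section \ref{sec:inf} and assume $\CH(F_0)\le H$. When estimating $\mu$ and $\|h\|_{(2)}$ we may take $\alpha=0$, replacing $w$ by $(p^0)^6$ if necessary. Theorem \ref{thm:inf} then returns the pointwise bounds with the original weight.

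Let $j_0=2+k/2$, fix $4<j<j_1<j_0$, and put
$$e(t)=\|h(t)\|_{X^2_{j_0-\beta}L^2_x},\qquad e_1(t)=\|h(t)\|_{X^2_{j_1}L^2_x}.$$
By Lemma \ref{lem:ent}, $h$ is bounded in $X^2_{j_0}L^2_x$, so $e$ and $e_1$ are bounded. Also $\|h\|_{(2)}+\|h\|_{L^2_{x,p}}\lesssim e$. Write $Q=Q(h,h)$. For any allowed $\gamma$, Lemma \ref{lem:Q} gives
\begin{equation}\label{QQ}
\|Q\|_{X^1_{j+\beta}L^2_x}\lesssim e_1a_\gamma,\qquad\|Q\|_{X^1_{j+\beta}L^1_x}\lesssim e_1e.
\end{equation}
Thus Theorem \ref{thm:lin}(ii) applies to the integrand in
\begin{equation}\label{duh}
h(t)=U(t)h_0+\int_0^tU(t-s)Q(s)\,ds.
\end{equation}
Smallness of the $L^2$ norm is replaced by the following inequality, which is proved by splitting at $s=t/2$. For $0\le\gamma\le3/4$ and $\tau\ge1$,
\begin{equation}\label{conv}
\int_0^{(t-\tau)_+}(1+t-s)^{-5/4}(1+s)^{-\gamma}ds\lesssim\tau^{-1/4}(1+t)^{-\gamma}.
\end{equation}

\begin{proposition}\label{prop:34}
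Given $A$ and $H$, there are $\delta_0,C>0$ such that $\mu\le\delta_0$ on $[0,T]$ implies $[\mu]_{3/4}\le C$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:lin} with $(r,\ell)=(2,\infty)$ to $U(t)h_0$, and to the part $s\le t-\tau$ of \eqref{duh}. For $t-s\le\tau$, \eqref{cone} and \eqref{Q0} give $\|U(t-s)Q(s)\|_{(\infty)}\le C_\tau a_{3/4}(s)\mu(s)$. By \eqref{QQ} and \eqref{conv},
$$[\mu]_{3/4}\le C+(C\tau^{-1/4}+C_\tau\delta_0)[a_{3/4}]_{3/4}.$$
Insert Theorem \ref{thm:inf}, and choose first $\tau$ large and then $\delta_0$ small.
\end{proof}

\begin{lemma}\label{lem:to0}
Under the assumptions of Theorem \ref{thmB}, $\mu(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Large momenta contribute uniformly little to $\mu$, so fix $R_1$ and let $p^0\le R_1$. Since $\nu h=\CN(h)-Q(F,F)$, \eqref{N2} gives
$$|h|\le\epsilon+C_\epsilon|h|_\nu+C|Q(F,F)|.$$
We use this at the point $(s,x+\hat p(s-t),p)$, where $t+\tau\le s\le t+\tau+1$. The value of $h$ there differs from $h(t,x,p)$ by the integral of $Q(F,F)$ along the characteristic. Integrate over these $s$, over $p^0\le R_1$ and over $|x-x_0|\le1$. The function $|h(s)|_\nu$ is bounded in $L^2_x$, so by \eqref{disp} it contributes $O(\tau^{-3/2})$. With Lemma \ref{lem:ent} we obtain, uniformly in $x_0$,
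$$
\int_{|x-x_0|\le1}\int_{p^0\le R_1}|h(t)|\,dp\,dx\le C\epsilon+C_\epsilon\tau^{-3/2}+C_\tau\Big(\int_t^\infty\!\!\int D(F)\,dx\,ds\Big)^{1/2}.
$$
Let $t\to\infty$, then $\tau\to\infty$, then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
All suprema $[\,\cdot\,]_\gamma$ are taken over a finite interval $[0,T]$, and the bounds do not depend on $T$.

{\bf Step 1. Part (a).} By Lemma \ref{lem:to0}, Proposition \ref{prop:34} applies from some time on. Hence $[\mu]_{3/4}\lesssim1$, and Theorem \ref{thm:inf} gives (a).

{\bf Step 2. Part (b).} Let $\gamma=\gamma_r\le3/4$. We have $h_0\in X^1_{j'}(L^r_x\cap L^\infty_x)$ for every $j'<\min\{k,\lambda+3\}$. Write
$$h(t)=S(t)h_0+\int_0^tS(t-s)(\CA h+Q)(s)\,ds.$$
Lemma \ref{lem:S} and \eqref{Q2} give
$$e(t)\lesssim(1+t)^{-1}+\int_0^t(1+t-s)^{-2}\big(\|h(s)\|_{(2)}+a_{3/4}(s)\big)\,ds.$$
By (a), $[e]_\gamma\lesssim1+[\|h\|_{(2)}]_\gamma$. Next apply Theorem \ref{thm:lin} with $\ell=2$ to \eqref{duh}. We use the exponent $r$ for $h_0$, the exponent $1$ for $s\le t-\tau$, and the exponent $2$ for $s\ge t-\tau$. By \eqref{QQ}, \eqref{conv} and (a),
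$$[\|h\|_{(2)}]_\gamma\le C_\tau+C\tau^{-1/4}[e]_\gamma.$$
Taking $\tau$ large gives $e\lesssim(1+t)^{-\gamma_r}$, which proves the first claim.

Now let $wh_0\in L^\infty_pL^2_x$, with the original weight $w$, and put $u=\|h\|_{L^2_x}$. The function $h$ solves the linear transport equation with right side $Q(h,F)+Q(J,h)$. By \eqref{bil} and the Duhamel series, $wu$ is bounded on bounded time intervals. For $\gamma\in\{0,\gamma_r\}$, Minkowski's inequality gives the following analogue of \eqref{N1}:
$$\|\CN(h)\|_{L^2_x}\le\phi\,\big\{\nu\,(\vartheta\|u/\phi\|_\infty+C\|h\|_{(2)})+Ca_\gamma\CM(wu)\big\}.$$
For $\gamma=0$, tameness bounds the last term in braces by $\nu(\frac{1-\vartheta}2\|u/\phi\|_\infty+C\|h\|_{(2)})$. Duhamel's formula then shows that $wu$ is bounded uniformly in time. For $\gamma=\gamma_r$ the last term is therefore $O(\nu(1+t)^{-\gamma})$, by (a). Duhamel's formula on $[\delta t,t]$ and \eqref{iter} give $u\lesssim\phi\,(1+t)^{-\gamma}$. These two bounds on $u$ prove the second claim.

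{\bf Step 3. Part (c).} By (a) we may assume $r<2$. Then $e\to0$, and so $e_1\to0$ by interpolation with the bound in $X^2_{j_0}L^2_x$. The hypotheses say that $\gamma=\frac3{2r}=\gamma_r+\frac34$ is allowed, and that Theorem \ref{thm:lin}(i) applies to $h_0$ with $\ell=\infty$. Therefore
$$
\mu(t)\lesssim(1+t)^{-\gamma}+\int_0^{t/2}\frac{e(s)+a_{3/4}(s)}{(1+t-s)^2}\,ds+\int_{t/2}^t\frac{e_1(s)a_\gamma(s)}{(1+t-s)^{5/4}}\,ds.
$$
The first integral is $O((1+t)^{-1-\gamma_r})$. Since $e_1\to0$ and $\mu$ is bounded, we get $[\mu]_\gamma\le C_\epsilon+\epsilon[a_\gamma]_\gamma$ for every $\epsilon>0$. Theorem \ref{thm:inf} gives (c).

{\bf Step 4. Part (d).} Let $\bar h=U(t)\Pi h_0$. By Theorem \ref{thm:lin}, \eqref{QQ} and $e_1\to0$,
$$\|h-\bar h\|_{(2)}\lesssim o(t^{-3/4})+\int_0^t\frac{e_1(s)\,ds}{(1+t-s)^{5/4}(1+s)^{3/4}}=o(t^{-3/4}).$$
Let $\varphi$ be the Fourier transform of a smooth probability density $\psi$ supported in the unit ball, and let $\Lambda=R_1\sqrt t$. Put $I(y)=\iint_{p^0\le R_1}\varphi(x/\Lambda)\chi_0\,y\,dx\,dp$. Then
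$$I(\bar h)=\int\psi(\xi)\int_{p^0\le R_1}\chi_0\,U_{\xi/\Lambda}(t)\Pi\hat h_0(\xi/\Lambda)\,dp\,d\xi.$$
By \eqref{U1} and \eqref{U3}, removing the restriction $p^0\le R_1$ and then the operator $U_{\xi/\Lambda}(t)$ costs $O(1/R_1)$. What remains tends to $\iint\chi_0h_0\ne0$ as $t\to\infty$. Fix $R_1$ large. Since $|I(h-\bar h)|\lesssim\Lambda^{3/2}\|h-\bar h\|_{(2)}\to0$, for large $t$ we have
$$1\lesssim|I(h)|\lesssim\min\big\{\Lambda^{3/2}\|h(t)\|_{L^2_{x,p}},\ \Lambda^3\|h(t)\|_\infty\big\}.$$
This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\bf Step 1. Local existence, positivity and continuity.} By \eqref{bil}, the map $F\mapsto Q_+(|F|,|F|)-Q_-(F,|F|)$ is Lipschitz on bounded subsets of $L^\infty(w)$. Picard iteration solves the transport equation with this right side, on an interval which depends only on $\|wF_0\|_\infty$. An integrating factor shows that $F\ge0$, so $F$ solves \eqref{RB}. Uniqueness follows from \eqref{bil} and Gronwall's inequality. By \eqref{rest} and dominated convergence, the iteration preserves continuity. Finally $\|wh(t)\|_\infty$ and $\mu(t)$ are locally Lipschitz in $t$, because $wQ(F,F)$ is bounded and $|\hat p|<1$.

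{\bf Step 2. Data small in $\|\cdot\|_{(\infty)}$.} We claim that there is an $\varepsilon_1(M,H)>0$ such that $\|wh_0\|_\infty\le M$, $\CH(F_0)\le H$ and $\mu(0)\le\varepsilon_1$ imply global existence with $\|wh\|_\infty\le M_1(M)$.

Take $A=2M_1$, and take $\delta_0$ from Proposition \ref{prop:34}. By Lemma \ref{lem:av} there is a $\delta_2\le\delta_0$ such that $\mu\le\delta_2$ on $[0,T]$ implies $d\le\delta_1$ there. Suppose that $\|wh\|_\infty\le2M_1$ and $\mu\le\delta_2$ on $[0,T]$. Lemma \ref{lem:amp} improves the first bound to $M_1$. Proposition \ref{prop:34} gives $\mu\le\delta_2/2$ after a time $T_2(M,H)$. Before that time, \eqref{cone} gives $\mu\le C_{T_2}\varepsilon_1\le\delta_2/2$ if $\varepsilon_1$ is small. The claim follows by continuation.

{\bf Step 3. Weakly small data.} Let $M_1=M_1(M)$, $\overline M=M_1(M_1)$ and $\varepsilon_1=\varepsilon_1(M_1,H)$. Choose $T_1$ so that $\|G(T_1)h_0\|_{(\infty)}\le\varepsilon_1/2$ whenever $\|wh_0\|_\infty\le M$. Take $\varepsilon$ from Lemma \ref{lem:ws}, with $A=2M_1$ and $\delta=\min\{\delta_1,\varepsilon_1/10\}$. By Lemma \ref{lem:amp} and continuation, the solution exists on $[0,T_1]$ with $\|wh\|_\infty\le M_1$. Moreover
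$$\mu(T_1)\le\varepsilon_1/2+\tfrac{4\pi}3d(T_1)\le\varepsilon_1,\qquad\CH(F(T_1))\le H.$$
Step 2, applied from time $T_1$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000).
\bibitem{An} H. Andr\'easson, \emph{Regularity of the gain term and strong $L^1$ convergence to equilibrium for the relativistic Boltzmann equation}, SIAM J. Math. Anal. 27 (1996).
\bibitem{Caf} R. Caflisch, \emph{The Boltzmann equation with a soft potential I}, Comm. Math. Phys. 74 (1980).
\bibitem{Cao} C. Cao, \emph{Cutoff Boltzmann equation with polynomial perturbation near Maxwellian}, arXiv:2207.10272.
\bibitem{CG} K. Carrapatoso, P. Gervais, \emph{Non-cutoff Boltzmann equation with soft potentials in the whole space}, arXiv:2212.04315.
\bibitem{dG} S. de Groot, W. van Leeuwen, Ch. van Weert, \emph{Relativistic Kinetic Theory}, North-Holland, 1980.
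\bibitem{DV} L. Desvillettes, C. Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. 159 (2005).
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, arXiv:1603.06037.
\bibitem{DW} R. Duan, Y. Wang, \emph{The Boltzmann equation with large-amplitude initial data in bounded domains}, arXiv:1703.07978.
\bibitem{DY} R. Duan, H. Yu, \emph{The relativistic Boltzmann equation for soft potentials}, Adv. Math. 312 (2017).
\bibitem{DE} M. Dudy\'nski, M. Ekiel-Je\.zewska, \emph{On the linearized relativistic Boltzmann equation I}, Comm. Math. Phys. 115 (1988).
\bibitem{Gl} R. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.
\bibitem{GS1} R. Glassey, W. Strauss, \emph{Asymptotic stability of the relativistic Maxwellian}, Publ. RIMS 29 (1993).
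\bibitem{GS2} R. Glassey, W. Strauss, \emph{Asymptotic stability of the relativistic Maxwellian via fourteen moments}, Transport Theory Statist. Phys. 24 (1995).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).
\bibitem{GMM} M. Gualdani, S. Mischler, C. Mouhot, \emph{Factorization of non-symmetric operators and exponential H-theorem}, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{Guo} Y. Guo, \emph{Bounded solutions for the Boltzmann equation}, Quart. Appl. Math. 68 (2010).
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, \emph{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.
\bibitem{Ka} S. Kawashima, \emph{The Boltzmann equation and thirteen moments}, Japan J. Appl. Math. 7 (1990).
\bibitem{KLP} G. Ko, D. Lee, K. Park, \emph{The large amplitude solution of the Boltzmann equation with soft potential}, arXiv:2104.10053.
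\bibitem{Lee} D. Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.
\bibitem{LZ} Y. Li, M. Zhong, \emph{Green's function and pointwise space-time behaviors of the three-dimensional relativistic Boltzmann equation}, arXiv:2405.06280.
\bibitem{LLW} Y.-C. Lin, M.-J. Lyu, K.-C. Wu, \emph{Relativistic Boltzmann equation: large time behavior and finite speed of propagation}, SIAM J. Math. Anal. 52 (2020).
\bibitem{Li} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications}, J. Math. Kyoto Univ. 34 (1994).
\bibitem{MN} C. Mouhot, L. Neumann, \emph{Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus}, Nonlinearity 19 (2006).
\bibitem{Ni} K. Nishimura, \emph{The hard potential relativistic Boltzmann equation in the whole space}, arXiv:1803.09863.
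\bibitem{St} R. M. Strain, \emph{Asymptotic stability of the relativistic Boltzmann equation for the soft potentials}, Comm. Math. Phys. 300 (2010).
\bibitem{SZ} R. M. Strain, K. Zhu, \emph{Large-time decay of the soft potential relativistic Boltzmann equation in $\R^3_x$}, Kinet. Relat. Models 5 (2012); arXiv:1106.1579.
\bibitem{UY} S. Ukai, T. Yang, \emph{The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions}, Anal. Appl. 4 (2006).
\bibitem{Vi} I. Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. 30 (1970).
\bibitem{Wang} Y. Wang, \emph{Global well-posedness of the relativistic Boltzmann equation}, SIAM J. Math. Anal. 50 (2018); arXiv:1604.02516.
\end{thebibliography}

\end{document}
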